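# Note on the large-order behavior of the ε-expansion for disordered Dirac semimetals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-order behavior of the expansion in $\epsilon=d-2$ for the critical exponents of the disorder-driven Dirac semimetal-metal transition. The coefficients of $\nu^{-1}$ and $z$ grow factorially with fixed sign, and we obtain their amplitudes in closed form. The series have zero radius of convergence and are not Borel summable. The instanton responsible for this growth also rounds the transition over a relative range of disorder that does not shrink as $\epsilon\to0$. For a planar model in which $\epsilon$ is a real parameter, we prove that the one-loop scaling law fails in this range.

---

Roy and Das Sarma [1] mapped the transition between a Dirac semimetal (DSM) and a compressible diffusive metal (CDM) onto the Gross-Neveu (GN) model with zero components. In $d=2+\epsilon$ they found $\nu^{-1}=\epsilon+\epsilon^2/2+3\epsilon^3/8+O(\epsilon^4)$ for the correlation length exponent. They judged this expansion unreliable in $d=3$, because the zero of the truncated flow equation has a small radius of convergence in $\epsilon$. A finite number of orders, however, cannot decide convergence. Later work reached four loops [2] and examined evanescent operators [3,4]. Separately, rare regions were found to round the transition [5–7]. After an objection [8], their contribution to the density of states in $d=3$ was computed including Gaussian fluctuations [9]. To our knowledge, the high orders of the $\epsilon$-expansion have remained unknown.

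Write $\nu^{-1}=\sum a_k\epsilon^k$, and $z=\sum z_k\epsilon^k$ for the dynamic exponent. We find, as $k\to\infty$,

$$
a_k\simeq\frac{4}{\pi}\,e^{-4-2\gamma_E}\,\frac{\Gamma(k+5)}{2^k},\qquad z_k\simeq-\frac{a_k}{2k},
\tag{1}
$$

where $\gamma_E$ is Euler's constant. We also find the density of states $\rho(0)$ at the node for $\epsilon\to0$ at fixed $y=\Delta^*/\Delta$, the ratio of the critical to the bare disorder strength:

$$
-\epsilon\ln\rho(0)\to
\begin{cases}-\ln(1-y),& y\le y_0,\\ 2y,& y\ge y_0.\end{cases}
\tag{2}
$$

Here $y_0\approx0.797$ is the positive root of $2y=-\ln(1-y)$. The first line is the scaling law with $\nu=1/\epsilon$. It ends at $\Delta\approx1.255\,\Delta^*$, however small $\epsilon$ is.

Equations (1) and (2) are semiclassical results, not theorems. We use Lipatov's method [10], in the dimensionally regularized form developed for scalar fields [11,12], with its two usual assumptions. First, high orders are fixed by the discontinuity at small $\epsilon$. Second, the leading Borel singularity is the instanton, rather than a renormalon or an effect of continuing the Dirac algebra. A nearer singularity would only make the series diverge faster. The Proposition near the end needs neither assumption.

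At zero frequency, the replicated disorder problem and the GN model share the action

$$
S=\int d^dx\left[\bar\Psi(D+V+m)\Psi+\frac{V^2}{2K_0}\right],\qquad D=-i\gamma\cdot\nabla .
\tag{3}
$$

The energy enters as $-m$. We keep the number $n<2$ of components of $\Psi$ general, since this supplies checks, and put $b=2-n$. The disorder problem has $n=0$. With $\Delta=K/2\pi$ the minimally subtracted coupling and $\ell$ the logarithm of the length scale, the flow is [1,2]

$$
\frac{d\Delta}{d\ell}=\beta(\Delta)=-\epsilon\Delta+b\Delta^2+b\Delta^3+\dots,\qquad z=1+(b-1)\Delta+\dots
\tag{4}
$$

We need two consequences of Eq. (4), namely the fixed point and the one-loop bare coupling at unit scale:

$$
\frac1{\Delta^*}=\frac b\epsilon+1+O(\epsilon),\qquad \frac{2\pi}{K_0}=\frac1\Delta-\frac b\epsilon .
\tag{5}
$$

At fixed $V$, the fermion correlators are singular only when $D+V$ has a zero mode. We therefore look for the cheapest such potential in $d=2$. A zero mode, even for complex $V$, requires $\||V|^{1/2}D^{-1}|V|^{1/2}\|\ge1$. This operator is unitarily equivalent to the inverse Dirac operator of the metric $|V|^2dx^2$, whose area is $\int|V|^2$. Bär's inequality [13] states that each Dirac eigenvalue $E$ of any metric on the two-sphere obeys $E^2\,\mathrm{Area}\ge4\pi$. Hence $\int|V|^2\ge4\pi$, and the action is at least $1/\Delta$.

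The minimizers are round spheres carrying Killing spinors [13,14]:

$$
V=-s\Omega,\qquad \Omega=\frac{2r}{r^2+x^2},\qquad
\phi=\sqrt{\frac r{2\pi}}\;\frac{r+is\,\sigma\cdot x}{r^2+x^2}\,\chi .
\tag{6}
$$

Here $s=\pm1$, the size $r$ and the center $x_0$ are arbitrary, and $\chi$ is any constant unit spinor. Direct differentiation gives $D\phi=s\Omega\phi$, and the normalization is $\int\Omega|\phi|^2=1$.

To integrate over fluctuations, we use Weyl invariance at the fixed point and work on the unit sphere $S^d$. Take $s=1$ and $V=-(d/2+v)$. Decompose $v=v_0+\sum_{j\ge1}v_j$ into spherical harmonics, and let $\lambda$ be the eigenvalue of $D+V$ near zero.

Let $\chi_K$ be a Killing spinor, with $D\chi_K=\frac d2\chi_K$, and put $\chi'=-i\gamma\cdot\nabla v_j\,\chi_K$. Then

$$
(D-\tfrac d2)\,v_j\chi_K=\chi',\qquad (D-\tfrac d2)\,\chi'=j(j+d-1)\,v_j\chi_K-(d-1)\chi' .
$$

Bilinears of Killing spinors with one $\gamma$ matrix are Killing vectors, so $\chi'$ drops out of the second-order energy shift. All the zero modes therefore shift by the same amount,

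$$
\lambda=-v_0-(d-1)\sum_{j\ge1}\frac{\overline{v_j^2}}{j(j+d-1)}+O(v^3),
$$

where the bar is the mean over the sphere. Trading $v_0$ for $\lambda$, we obtain

$$
\int\frac{V^2}{2K_0}\simeq\frac{|S^d|}{2K_0}\Big[\frac{d^2}4-d\lambda+\sum_{j\ge1}(1-x_j)\,\overline{v_j^2}\Big],\qquad x_j=\frac{d(d-1)}{j(j+d-1)} .
\tag{7}
$$

All modes with $j\ge2$ are stable. The three modes with $j=1$ are the translations and the dilatation, and we replace them by collective coordinates. Each has squared norm $4\pi/3$, so together they give $(3\pi\Delta)^{-3/2}d^2x_0\,dr/r^3$. The constant mode gives $(\pi\Delta)^{-1/2}d\lambda$.

The remaining modes give $e^{L_V}$, where

$$
L_V=-\frac12\sum_{j\ge2}N_j\ln(1-x_j),\qquad N_j=\frac{(2j+a)\Gamma(j+a)}{\Gamma(d)\,j!},\qquad a=d-1 .
$$

Only the term linear in $x_j$ diverges at $d=2$. We evaluate it with the continued beta integral

$$
\sum_{j\ge0}\frac{\Gamma(j+a)}{\Gamma(a)\,j!\,(j+c)}=\frac{\Gamma(c)\Gamma(1-a)}{\Gamma(c+1-a)} .
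\tag{8}
$$

Using Eq. (8) at $c\to0$ and at $c=a$, with $\psi$ the digamma function,

$$
\frac12\sum_{j\ge1}N_jx_j=\frac d2\Big[-\gamma_E-\psi(1-a)+\frac\pi{\sin\pi a}-\frac1a\Big]=-\frac2\epsilon-2+O(\epsilon).
$$

The term $j=1$, which must be removed, equals $3/2$. The convergent remainder can be taken at $d=2$, where the logarithms telescope. Up to terms that vanish as $J\to\infty$,

$$
\sum_{j=2}^J(2j+1)\ln(1-x_j)=\ln\frac4{27}+4-4\ln J,\qquad
\sum_{j=2}^J(2j+1)x_j=4\ln J+4\gamma_E-5 .
$$

Collecting these pieces,

$$
L_V=-\frac2\epsilon-3-2\gamma_E+\frac12\ln\frac{27}4 .
\tag{9}
$$

The fermion determinant is handled in the same way. The eigenvalues of $D$ are $\pm(j+d/2)$, each with multiplicity $M_j=\Gamma(j+d)/[\Gamma(d)j!]$ per component. Relative to the free one, the determinant is $\lambda^ne^{nL_F}$, with

$$
L_F=\ln\frac4d+\sum_{j\ge1}M_j\ln(1-w_j),\qquad w_j=\frac{d^2}{(2j+d)^2}.
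$$

Setting $a=d$ in Eq. (8) and differentiating at $c=d/2$ gives

$$
-\sum_{j\ge0}M_jw_j=-\frac{\pi d^2}4\cot\frac{\pi d}2\;\frac{\Gamma(d/2)\Gamma(1-d)}{\Gamma(1-d/2)}=\frac1\epsilon+O(\epsilon).
$$

Removing $j=0$ adds $1$. The convergent remainder is $\sum_{p\ge2}p\,[\ln(1-p^{-2})+p^{-2}]=\gamma_E-\ln2$. Thus

$$
L_F=\frac1\epsilon+1+\gamma_E .
\tag{10}
$$

By Eqs. (5) and (7), the classical action is $(1+c_0\epsilon)(1/\Delta-b/\epsilon)$, where the constant $c_0$ depends on conventions. Its pole cancels those of $L_V+nL_F$ for every $n$, which is a first check. For each sign $s$, the instanton measure is then

$$
d\mathcal M=\mathcal D\,\lambda^ne^{2\lambda/\Delta}\,d\lambda\,\frac{d^2x_0\,dr}{r^3},\qquad
\ln(2\pi^2\Delta^2\mathcal D)=-\frac1\Delta-c_0\Big(\frac\epsilon\Delta-b\Big)-1-b(1+\gamma_E).
\tag{11}
$$

At the fixed point the term with $c_0$ is $O(\epsilon)$ and drops out, leaving

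$$
\mathcal D^*=\frac{e^{-2-b(1+\gamma_E)}}{2\pi^2\Delta^{*2}}\;e^{-b/\epsilon}.
\tag{12}
$$

The relevant values of $\lambda$ are $O(\Delta)$. Terms such as $\lambda/\epsilon$ therefore belong to the next loop order, whose poles cancel by renormalizability. Evanescent couplings are $O(\epsilon^2)$ at the fixed point [3], and their matrix elements vanish in $d=2$. The corrections to Eq. (12) are thus of relative order $\epsilon$, up to logarithms.

We next find how an instanton acts on fermions of long wavelength. Far from its center, $\phi\to s\sqrt{2\pi r}\,G_0(x)\chi$, where $G_0=i\sigma\cdot x/2\pi x^2$ is the free propagator. The pole term $\sum_\chi\phi\phi^\dagger/(s\lambda)$ of the full propagator then equals $-G_0TG_0$, with

$$
T=-2\pi sr/\lambda .
\tag{13}
$$

The instanton is therefore a point scatterer. It changes the disorder strength by $\delta K=\sum_s\int d\mathcal M\,T^2$ per unit area.

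Perturbation theory expands around $\lambda>0$. Rescaling $V$ by $\sqrt{K}$ shows that $\Delta\to\Delta+i0$ means $\lambda\to\lambda-i0$, for both values of $s$. The contour around the negative axis gives

$$
\mathrm{Im}\int d\lambda\,(\lambda-i0)^{-b}e^{2\lambda/\Delta}=\frac\pi{\Gamma(b)}\Big(\frac2\Delta\Big)^{b-1}.
$$

Consequently the flow becomes $d\Delta/d\ell=\beta+iA$, with $A=4\pi^2\mathcal D\,(2/\Delta)^{b-1}/\Gamma(b)$. At the fixed point,

$$
A^*=C_b\Big(\frac b\epsilon\Big)^{b+1}e^{-b/\epsilon},\qquad C_b=\frac{2^b\,e^{-2-b(1+\gamma_E)}}{\Gamma(b)} .
\tag{14}
$$

As a second check, $A$ vanishes at $n=2$. There the GN model is the Thirring model, whose beta function is zero in two dimensions.

The fixed point moves by $\delta\Delta^*=-iA^*/\epsilon$, so $\nu^{-1}$ changes by $iA'+\beta''\delta\Delta^*$. This combination is invariant under redefinitions of the coupling. Its first term is $iA^*/\Delta^{*2}$ to leading order, and exceeds the second by a factor of order $1/\epsilon$.

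For $z$, note that a small $m$ shifts $s\lambda$ by $m\int|\phi|^2\simeq mr\ln(R/r)$ at observation scale $R$. Inserting this shift into the singular factor $\lambda^nT$ gives $\delta m/m=(b-1)\,\delta\Delta\,\ln(R/r)$. This reproduces the one-loop coefficient of $z$ in Eq. (4), a third check. The logarithm is thus already accounted for by the shifted coupling. The remaining direct term is $O(A^*)$, which is small compared with $(b-1)\delta\Delta^*$. Hence

$$
\mathrm{Im}\,\nu^{-1}\simeq C_b\Big(\frac b\epsilon\Big)^{b+3}e^{-b/\epsilon},\qquad
\mathrm{Im}\,z\simeq-\frac{b-1}b\,C_b\Big(\frac b\epsilon\Big)^{b+2}e^{-b/\epsilon}.
\tag{15}
$$

Analogous imaginary parts are known for the $O(N)$ model above four dimensions [15]. The dispersion integral $a_k=\pi^{-1}\int_0 d\epsilon\,\epsilon^{-k-1}\,\mathrm{Im}\,\nu^{-1}$, and the same integral for $z$, now yield

$$
a_k\simeq\frac{C_b}\pi\,\frac{\Gamma(k+b+3)}{b^k},\qquad
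z_k\simeq-\frac{b-1}b\,\frac{C_b}\pi\,\frac{\Gamma(k+b+2)}{b^k}.
\tag{16}
$$

Setting $b=2$ gives Eq. (1), with amplitude $C_2/\pi\approx7.35\times10^{-3}$.

Both series therefore diverge for every $\epsilon\neq0$. The Borel transform of $\nu^{-1}$ has a singularity $(1-t/2)^{-5}$ on the contour of integration. The two lateral Borel sums have imaginary parts $\pm0.739\,\epsilon^{-5}e^{-2/\epsilon}$.

The known coefficients are $a_1,a_2,a_3=1,\frac12,\frac38$, and the projected four-loop beta function of Ref. [2] gives $a_4=[3+51\zeta(3)]/8\approx8.0$. (See Ref. [4] for the treatment of evanescent operators at that order.) At $k=4$, Eq. (1) gives $18.5$, or $2.8$ if $\Gamma(k+5)$ is replaced by the asymptotically equivalent $k!\,k^4$. So few orders can test only the sign and the rough size, and both agree.

We now turn to the physical effect of the same instanton, at $n=0$. For a retarded Green function, the prescription is $s\lambda\to s\lambda-i0$. The two signs of $s$ then add in $\mathrm{Im}\,T=-2\pi^2r\,\delta(\lambda)$. They generate a damping rate, whose value $\eta$ in units of the running cutoff obeys

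$$
\frac{d\eta}{d\ell}=z\eta+4\pi^2\mathcal D,\qquad \eta(0)=0,\qquad \ln\mathcal D\simeq-\frac1{\Delta(\ell)} .
\tag{17}
$$

The flow stops at the length $\xi$ where either $\eta$ or $\Delta$ reaches unity, and $\rho(0)\sim\xi^{-(d-z)}$. As $\epsilon\to0$ we may set $z=d-z=1$ in the exponents. With $\tau=\epsilon\ell$, Eq. (4) gives

$$
\frac1{\Delta(\ell)}=\frac2\epsilon\big[1+(y-1)e^\tau\big].
$$

Instantons born at scale $\tau$ bring $\eta$ to unity at $\epsilon\ell=\tau+2+2(y-1)e^\tau$, and the smallest such value determines $\epsilon\ln\xi$.

For $y\ge1$ this function increases with $\tau$, so its minimum is $2y$. For $y<1$ it is concave, and $\tau$ is limited by the strong-coupling scale $\tau_*=-\ln(1-y)$. The minimum is then at an endpoint and equals $\min(2y,\tau_*)$. This is Eq. (2).

The value $2y$ comes from sizes $1\ll r\ll e^{1/\epsilon}$, where the coarse-grained disorder is Gaussian. It cannot be removed by reshaping the microscopic distribution. We have omitted nonuniversal fluctuations at the cutoff scale, which can only increase $\rho(0)$. Rounding of such transitions was estimated earlier in Refs. [7,16], but we are not aware of a previous derivation of Eq. (2) or of the finite window.

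The failure of scaling for $y>y_0$ can be proved. Following the use of power-law dispersions in Ref. [16], consider

$$
H=D_\alpha+V,\qquad D_\alpha=\sigma\cdot p\,|p|^{\alpha-1},
$$

on a two-dimensional torus of side $L$. Let $V$ be a centered Gaussian field with covariance $K(1-\nabla^2)^{-2}$. With $\epsilon=2-2\alpha$ and $\Delta=K/2\pi$, the one-loop flow at small $\epsilon$ is again $-\epsilon\Delta+2\Delta^2$. Let $\mathcal N(I)=L^{-2}\,\mathbb E\,\mathrm{tr}\,1_I(H)$ be the mean number of states per unit area in the interval $I$.

**Proposition.** *For every $\theta>0$ there are $\alpha_0<1$, $K_1>0$ and $L_0$ with the following property. If $\alpha_0\le\alpha\le1$, $0<K\le K_1$ and $L\ge L_0$, then every interval $I\subset[-\sqrt K,\sqrt K]$ satisfies*

$$
\mathcal N(I)\ge|I|\,e^{-(2\pi+\theta)/K}.
\tag{18}
$$

*Proof.* The argument uses spectral averaging, as do earlier lower bounds on densities of states [17]. Fix a small $\delta>0$. We first construct a smooth function $u>0$ and a spinor $f$ such that

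$$
\langle f,uf\rangle=1,\qquad\|u^{-1/2}(D_\alpha-u)f\|\le\delta,\qquad\Lambda^2:=\|(1-\nabla^2)u\|^2\le4\pi+\delta .
\tag{19}
$$

In addition, $\int u$, $\|u^{-1/2}f\|$ and $1/\Lambda$ will be bounded uniformly in $\alpha$ and $L$.

Begin in the plane with Eq. (6) at $r=s=1$. Put $f=\zeta\phi$, where $\zeta$ is smooth, compactly supported and equal to one on the unit disk. Since $|\phi|^2=\Omega/4\pi$, we have $\langle f,\Omega f\rangle\ge\frac12$ and

$$
\|\Omega^{-1/2}(D-\Omega)f\|^2=\frac1{4\pi}\int|\nabla\zeta|^2 .
$$

A logarithmic cutoff makes the right side arbitrarily small. Choose a smooth $u$ with $0<u\le\Omega$, equal to $\Omega$ on the support of $\zeta$ and proportional to $|x|^{-3}$ far away. Then $\int u^2\le4\pi$.

The dilatation $(u,f)\to(u(x/r)/r,\,f(x/r)/\sqrt r)$ preserves $\int u^2$ and, at $\alpha=1$, the first two quantities in Eq. (19). It sends $\Lambda^2\to\int u^2$ as $r\to\infty$, so we fix a large $r$.

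As $\alpha\to1$, $D_\alpha f\to Df$ uniformly. The kernel of $D_\alpha$ is $O(|x|^{-2-\alpha})$, so $|D_\alpha f|\le C(1+|x|)^{-11/4}$ for $\frac34\le\alpha\le1$. Dominated convergence gives $\|u^{-1/2}(D_\alpha-D)f\|\to0$.

Finally, periodize $u$ and $f$. The inequality $|\sum h_i|^2/\sum u_i\le\sum|h_i|^2/u_i$ shows that periodizing the residual does not increase its weighted norm. All other changes vanish as $L\to\infty$, because the images of $u$ and of its derivatives contribute $O(L^{-3})$. Normalizing $f$ gives Eq. (19).

Now write $V=tu+V'$, with $t=\Lambda^{-2}\int V(1-\nabla^2)^2u$. The amplitude $t$ is Gaussian with variance $K/\Lambda^2$ and is independent of $V'$. Also $\mathbb E\,V'(x)^2\le\mathbb E\,V(x)^2\le CK$. Let $\omega=E+i\eta$, with $|E|\le\sqrt K$ and $0<\eta\le\sqrt K$, and put

$$
h=(D_\alpha-u+V'-\omega)f .
$$

For small $K$, Markov's inequality gives $\|u^{-1/2}h\|\le2\delta$ with probability at least $\frac12$. Fix such a $V'$.

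For $\mathrm{Im}\,t\le0$, define

$$
G(t)=(D_\alpha+V'+tu-\omega)^{-1},\qquad g(t)=\langle uf,G(t)uf\rangle .
$$

The imaginary part of the quadratic form of $G^{-1}$ is $-\eta-|\mathrm{Im}\,t|\,u$. Hence

$$
\|G\|\le1/\eta,\qquad\|u^{1/2}Gu^{1/2}\|\le1/|\mathrm{Im}\,t|,\qquad\mathrm{Im}\,g\ge0 .
$$

So $g$ is bounded and analytic in the lower half-plane. With $d\mu=\pi^{-1}\mathrm{Im}\,g(t)\,dt$ on the real line, Poisson's formula reads

$$
\kappa\,\mathrm{Im}\,g(-1-i\kappa)=\int\frac{\kappa^2\,d\mu(t)}{(t+1)^2+\kappa^2}.
\tag{20}
$$

The left side is at most one, and letting $\kappa\to\infty$ gives $\mu(\mathbb R)\le1$.

The identity $f=Gh+(t+1)Guf$ implies $1=\langle uf,Gh\rangle+(t+1)g$. At $t=-1-i\kappa$ it yields $|1+i\kappa g|\le2\delta/\kappa$. For $\kappa=8\delta$, the left side of Eq. (20) is therefore at least $\frac34$. The kernel in Eq. (20) is at most $1$ on $\mathcal J=[-1-8\delta,-1+8\delta]$ and at most $\frac12$ elsewhere. It follows that $\mu(\mathcal J)\ge\frac12$.

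Averaging over $t$ and $V'$ gives

$$
\frac1\pi\,\mathbb E\,\mathrm{Im}\langle uf,(H-\omega)^{-1}uf\rangle\ \ge\ P:=\frac{\Lambda}{4\sqrt{2\pi K}}\exp\Big[-\frac{\Lambda^2(1+8\delta)^2}{2K}\Big].
$$

Integrating over $E\in I$ and letting $\eta\to0$, we get $\mathbb E\langle uf,1_I(H)uf\rangle\ge P|I|$. Since $\|u^{1/2}f\|=1$, the left side is at most $\mathbb E\,\mathrm{tr}[u\,1_I(H)]$. By translation invariance this equals $\mathcal N(I)\int u$. Choosing first $\delta$ and then $K_1$ small proves Eq. (18). ∎

At $K=\pi\epsilon/y$, the Proposition bounds the density of states near the node from below by $\exp[-(2y+o(1))/\epsilon]$, uniformly in the volume. For $y_0<y<1$ this is exponentially larger than the one-loop prediction $(1-y)^{1/\epsilon}$. For $y\ge1$ that prediction is zero. We have not proved the matching upper bound, which rests on Eq. (17).

The limitation of the $\epsilon$-expansion is therefore stronger than the one proposed in Ref. [1]. Its series diverge and have no unambiguous Borel sum. Moreover, even at small $\epsilon$, the critical flow lasts only until $\ell\simeq2/\epsilon$. This range of lengths is exponentially wide, so $z$ is sharply defined. Over the same range, a small deviation from $\Delta^*$ grows only by the factor $e^{\epsilon\ell}=e^2\approx7.4$. No asymptotic scaling regime for $\nu$ ever opens.

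Numerical studies in three dimensions agree well on $z$ and much less well on $\nu$ [1,18]. The contrast just described offers a reason for this. Our calculation is controlled only at small $\epsilon$, and we claim no numerical value for either exponent in $d=3$.
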